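\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Closed surfaces in $(1,1)$-knot complements]
{Closed surfaces in $(1,1)$-knot complements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eudave-Mu\~noz proved that a closed meridionally incompressible surface in the
complement of a $(1,1)$-knot bounds a regular neighborhood of a toroidal graph,
inside which the knot is level. We give a shorter proof, valid in $S^3$, in
$S^1\times S^2$ and in every lens space. The surface is cut into horizontal and
vertical pieces. An Euler characteristic count gives the shape of the horizontal
pieces, and one comparison of fundamental groups shows how they are joined.
\end{abstract}

\maketitle

\section{Introduction}

The closed incompressible surfaces in a knot complement are understood only for
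special families of knots. One such family is formed by the $(1,1)$-knots, those
which meet each solid torus of a genus one Heegaard splitting in a single
boundary parallel arc. Torus knots and 2-bridge knots are examples, and every
$(1,1)$-knot has tunnel number at most one, so its exterior has a Heegaard
splitting of genus two.

The essential tori in these exteriors were found by Morimoto and Sakuma \cite{MS}
for knots in $S^3$, and by Hayashi \cite{Hay} in general. Eudave-Mu\~noz
\cite{E1} constructed meridionally incompressible surfaces of every higher genus.
He places an essential curve on each of several parallel Heegaard tori, connects
each curve to the next by an arc, and winds the knot inside a regular
neighborhood of the resulting graph. The surface is the boundary of that
neighborhood. In \cite[Theorem 3]{E2} he showed that a $(1,1)$-knot admits no
other closed meridionally incompressible surfaces. This is the theorem we
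reprove. His method was later carried over to meridional surfaces \cite{ER} and
to $(1,2)$-knots \cite{E3}.

In \cite{E2} the manifold is written as $R_0\cup(T\times I)\cup R_1$, with $R_0$
and $R_1$ solid tori, and the surface is put in Morse position in $T\times I$.
Extrema are removed by following a maximum through the saddles below it. The
saddles are sorted into four types, and two types are excluded by inspecting five
kinds of consecutive pairs. Three further steps reduce the part of the surface in
each $R_j$, at first a collection of trivial disks, meridian disks and annuli, to
one annulus. Nonseparating surfaces are excluded beforehand by a different
argument.

We make two changes. First, the surface is required to meet $R_0$ and $R_1$ in
meridian disks only, so there is nothing to analyze inside them. Second, critical
points are replaced by level subsurfaces, which we call floors. After disks and
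annuli have been removed, each floor has exactly one boundary curve which is
inessential in $T$. If that curve leads downward and the floor is not of the
expected kind, then the same is true of the next floor down. This cannot continue
to the bottom, where all curves are meridians. That one observation,
Claim~\ref{descent}, disposes of the remaining extrema and of all the unwanted
saddles together. The handlebody is then read off by following the region that
contains the knot, and in particular the surface separates.

Several ideas are taken from \cite{E2}: the sweep by level tori, the fact that
adjacent saddles can produce a compression, the choice of a lowest offending
saddle, and the attention to the innermost sheet. The study of incompressible
surfaces through their level curves goes back to Floyd and Hatcher \cite{FH} and
Hatcher and Thurston \cite{HT}; see \cite{BS} and \cite{O} for versions in which
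inessential curves and saddles are discarded. Making a surface meet a handlebody
in the fewest possible disks is Haken's device \cite{Hak}. The leveling of the
knot in Claim~\ref{level} is close to a construction of Cho, McCullough and Seo
\cite{CMS}.

Section 2 contains the definitions and the statement, and Section 3 the proof.

\section{Statement of the result}

Throughout, $M$ is $S^3$, $S^1\times S^2$ or a lens space, and $k$ is a knot in
$M$. As in \cite{E2}, the closed surfaces under study are connected, orientable
and of positive genus. Such a surface $S\subset M-k$ is \emph{meridionally
incompressible} if, for every disk $D\subset M$ with $D\cap S=\partial D$ that
meets $k$ transversely at most once, $\partial D$ bounds a disk in $S$.

Given a Heegaard torus $T$, write $M=R_0\cup(T\times I)\cup R_1$, where $I=[0,1]$
and $R_j$ is a solid torus bounded by $T\times\{j\}$. We picture level $0$ at the
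top. Slopes on different levels are compared by projecting to $T$, and $\Delta$
is their geometric intersection number. Let $\lambda$ and $\mu$ be the meridian
slopes of $R_0$ and $R_1$. An arc is \emph{straight} if it is transverse to the
levels.

Fix levels $0=e_1<\dots<e_n$, with $e_n=1$ if $n\geq2$. Let $\Gamma$ be the union
of essential simple closed curves $\gamma_i\subset T\times\{e_i\}$ and of
disjoint straight arcs $\alpha_1,\dots,\alpha_{n-1}$, where $\alpha_i$ runs from
$\gamma_i$ to $\gamma_{i+1}$. Then $\Gamma$ is a \emph{toroidal graph of type
$n$} if
\begin{equation}\label{slopes}
\Delta(\lambda,\gamma_1)\geq2,\qquad
\Delta(\gamma_i,\gamma_{i+1})\geq2\quad(1\leq i<n),\qquad
\Delta(\gamma_n,\mu)\geq2.
\end{equation}
A regular neighborhood $N(\Gamma)$ is a union of solid tori $N(\gamma_i)$ and
tubes $N(\alpha_i)$, where $N(\gamma_i)$ meets the level $e_i$ in an annulus
$\eta(\gamma_i)$.

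For $n\geq2$, the knot $k$ is \emph{level with respect to $\Gamma$} if it
consists of one arc in each of $\Int\eta(\gamma_1)$ and $\Int\eta(\gamma_n)$, two
arcs in each other $\Int\eta(\gamma_i)$, and two straight arcs from level $e_i$
to level $e_{i+1}$ in each $\Int N(\alpha_i)$. For $n=1$, it is level if it
consists of an arc in $\eta(\gamma_1)$ and an arc below that annulus which
projects to an arc in it.

\begin{theorem}[Eudave-Mu\~noz \cite{E2}]\label{main}
Suppose that $k\subset M$ is a $(1,1)$-knot and that $S\subset M-k$ is a closed
meridionally incompressible surface. After an isotopy of $k\cup S$, we have
$S=\partial N(\Gamma)$ for a toroidal graph $\Gamma$ with respect to which $k$ is
level.
\end{theorem}

In particular $S$ bounds a handlebody containing $k$. This is the consequence
used in \cite{E2} to recognize tunnel number one knots that are not
$(1,1)$-knots.

Apart from the loop theorem, the Kurosh subgroup theorem and elementary facts
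about isotopies, we use only Haken's lemma \cite{Hak}, \cite{CG}: \emph{if a
compact orientable $3$-manifold is reducible, then for each of its Heegaard
surfaces there is a sphere meeting that surface in a single essential curve.} It
is needed only to see that $M-k$ is irreducible.

\section{Proof of Theorem \ref{main}}

\begin{claim}\label{irreducible}
$M-k$ is irreducible, and a meridian of $k$ is nontrivial in $\pi_1(M-k)$.
\end{claim}

\begin{proof}
If the exterior of $k$ is reducible, then by Haken's lemma its genus two
splitting is a connected sum of two genus one splittings. If it is irreducible
and a meridian is trivial, then it is a solid torus. Either way $\pi_1(M-k)$ is a
free product of cyclic groups, and hence so is its subgroup $\pi_1S$. This is
impossible for a closed orientable surface of positive genus.
\end{proof}

Consequently, surgery on $S$ along any disk in $M-k$ produces a sphere and a
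surface isotopic to $S$ in $M-k$.

Identify each solid torus of the $(1,1)$-splitting with $D^2\times S^1$ so that
its arc of $k$ is a diameter of a disk $D^2\times\{z\}$. Make $S$ transverse to
the two cores, and let $R_0,R_1$ be thin concentric solid tori. Then $k$ meets
$T\times I$ in vertical arcs $\{p,q\}\times I$, and we may assume that $S$ meets
each $R_j$ in standard meridian disks. Isotope $S$ in $M-k$ so that it has this
form with as few disks as possible, and put
\[
\Sigma=T-\{p,q\},\qquad F=S\cap(T\times I).
\]
The connected surface $F$ is incompressible in $\Sigma\times I$, since surgery
along a compressing disk would split off a sphere containing some of the meridian
disks. By the loop theorem,
\begin{equation}\label{injective}
\text{the projection $F\to\Sigma$ is injective on $\pi_1$.}
\end{equation}

We are free to change the product structure of $T\times I$, provided the levels
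are preserved and the arcs of $k$ remain vertical. Say that $F$ is
\emph{terraced} if, in some such structure,
\[
F=\bigcup_{i=0}^{m}\bigl(C_i\times[x_i,x_{i+1}]\bigr)\ \cup\
\bigcup_{i=1}^{m}\bigl(P_i\times\{x_i\}\bigr),
\qquad 0=x_0<\dots<x_{m+1}=1.
\]
Here $C_i$ is a finite family of disjoint simple closed curves in $\Sigma$. The
\emph{floor} $P_i$ is a compact connected subsurface of $\Sigma$, bounded by the
curves that belong to exactly one of $C_{i-1},C_i$ and disjoint from those that
belong to both. A curve of $\partial P_i$ \emph{rises} if it is in $C_{i-1}$ and
\emph{descends} if it is in $C_i$. The vertical annuli are called \emph{walls}.

Any Morse position of $F$ with distinct critical values can be terraced. An
extremum flattens to a level disk. A saddle flattens to a level band attached to
one or two of the curves just above it. As $F$ is two-sided, the band does not
meet both sides of one curve, so adding collars of these curves on the side of
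the band widens it to a level pair of pants. Between the floors, isotopy
extension gives a product structure in which $F$ is vertical.

\begin{claim}\label{clean}
$F$ can be terraced so that no curve of any $C_i$ bounds a disk in $\Sigma$ and
no floor is an annulus.
\end{claim}

\begin{proof}
Call a curve trivial if it bounds a disk in $\Sigma$. At one level between each
two consecutive floors, do surgery on all the trivial curves along level disks,
innermost first. Discarding the spheres leaves a surface isotopic to $S$. The
floors with only trivial boundary curves have been discarded. In any other floor
each trivial boundary curve bounds a hole, now covered by a dome with nothing
inside it. Flatten the domes into the holes. The result is terraced and has no
trivial curves.

Among terraced positions without trivial curves, take one with fewest floors. An
annular floor with one rising and one descending curve could be tilted into a
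wall, so there is none. If there is any annular floor, then by symmetry we may
assume there is one whose curves both descend. Let $P_i$ be the lowest such
floor. Its two walls cannot both reach level $1$, as $S$ is not a sphere. So
there is a first $j>i$ for which $P_j$ meets $P_i$ in $\Sigma$. Since
$\partial P_i\subset C_{j-1}$, either $P_j\subset P_i$ or the two have disjoint
interiors.

In the second case, lowering $P_i$ to level $x_j$ merges two floors, against
minimality. In the first case $P_j$ is an annulus, and both its curves rise by
the choice of $i$. Then $P_j=P_i$, and $S$ bounds the solid torus
$P_i\times[x_i,x_j]\subset M-k$, against incompressibility.
\end{proof}

Fix such a position. A curve of some $C_i$ is a \emph{rim} if it bounds a disk in
$T$. There are no rims in $C_0$ or $C_m$, because these consist of meridians of
$R_0$ and $R_1$.

\begin{claim}\label{shape}
The disk bounded by a rim contains both $p$ and $q$. Each floor has the form
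$P_i=B_i-\Int D_i$, where $B_i$ is $T$ or an essential annulus in $T$, and
$D_i\subset\Int B_i$ is a disk.
\end{claim}

\begin{proof}
If the first assertion fails, an innermost counterexample gives a level disk
which meets $S$ only in its boundary and meets $k$ once. That boundary bounds a
disk in $S$, by meridional incompressibility. This contradicts
Claim~\ref{irreducible}.

By Claim~\ref{clean}, $\chi(P_i)<0=\chi(T)$, so some complementary region $D_i$
of $P_i$ in $T$ is a disk. It is the only one, since any such disk contains $p$.
Hence $B_i=P_i\cup D_i$ and all its complementary regions have $\chi\leq0$. These
numbers add up to zero, so they all vanish.
\end{proof}

Thus every floor has Euler characteristic $-1$ and exactly one rim. We come to
the main step.

\begin{claim}\label{descent}
Every $B_i$ is an annulus. If $\partial D_i$ descends then both curves of
$\partial B_i$ rise, and if $\partial D_i$ rises then both descend.
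\end{claim}

\begin{proof}
By symmetry it is enough to show that a floor whose rim descends has two rising
curves. Let $P_i$ be the lowest counterexample. Then $C_i$ contains a rim, so
$i<m$.

Cut $T$ along $C_i$, and let $Q$ be the piece containing $P_i$. If $P_i$ has no
rising curve, then $Q=P_i$. If it has one, then $Q$ is $P_i$ together with a
collar on that curve, reaching into the annulus $T-\Int B_i$ as far as the
nearest curve of $C_i$. In both cases $Q$ deformation retracts to $P_i$, and
$\partial Q$ has at most one component outside $P_i$, which is not a rim. Every
other piece lies in $D_i$ or in $T-\Int B_i$. The first of these contains no
curve essential in $T$ and the second contains no rim, so neither contains a
floor. Therefore $P_{i+1}$ is also a subsurface of $Q$, and its rising curves are
the components of $\partial Q$ that it contains.

Suppose that a component $c$ of $\partial Q$ lies in both $P_i$ and $P_{i+1}$.
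These two floors and the wall $c\times[x_i,x_{i+1}]$ form a subsurface
$Y\subset F$ which projects into $Q$. No curve of $\partial Y$ bounds a disk in
$F$, so $\pi_1Y$ injects into $\pi_1F$, and by \eqref{injective} it injects into
$\pi_1Q$. But the subgroup $\pi_1P_i$ already maps onto $\pi_1Q$. Hence
$\pi_1P_i=\pi_1Y$, which is absurd, for these groups are free of ranks $2$ and
$3$.

So $P_{i+1}$ has at most one rising curve, and that curve is not its rim. It is
therefore a counterexample lower than $P_i$.
\end{proof}

\begin{claim}\label{stack}
Let $n$ be the genus of $S$. Then $S$ bounds a handlebody $W\supset k$ of the
form
\[
W=Z_0\ \cup\ \bigcup_{i=0}^{n+1}(A_i\times J_i)\ \cup\
\bigcup_{i=0}^{n}(E_i\times K_i)\ \cup\ Z_1 .
\]
Here $J_0,K_0,J_1,\dots,K_n,J_{n+1}$ are consecutive intervals filling $I$, each
$A_i$ is an essential annulus in $T$, and $E_i\subset\Int(A_i\cap A_{i+1})$ is a
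disk containing $p$ and $q$. The balls $Z_0\subset R_0$ and $Z_1\subset R_1$ each
lie between two meridian disks, and they meet $T\times I$ in $A_0\times\{0\}$ and
$A_{n+1}\times\{1\}$.
\end{claim}

\begin{proof}
We have $m\geq1$, since $S$ is not a sphere. Suppose that $C_{i-1}$ contains no
rim, as is the case for $i=1$. Then $\partial D_i$ descends and $\partial B_i$
rises, and $B_i$ is the piece of $T$ cut along $C_{i-1}$ that contains $p$ and
$q$.

The wall below $\partial D_i$ cannot reach level $1$. It ends at a floor $P_j$
with $D_j=D_i$, and $\partial B_j$ descends. The floors in between miss
$\partial D_i$ and do not fit inside a disk, so they create no curves in $D_i$.
Hence $B_j$ is the piece of $T$ cut along $C_j$ that contains $p$ and $q$. In
particular $C_j$ contains no rim. If $j<m$, repeat the argument with $j+1$ in
place of $i$, noting that $B_{j+1}=B_j$.

We obtain an alternating stack of thickened annuli and thickened disks, running
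from level $0$ to level $1$. The boundary curves of the first and last annuli
bound meridian disks in $S$, and these cut off $Z_0$ and $Z_1$. The union $W$
contains $k$, and $\partial W$ is a closed surface contained in $S$. As $S$ is
connected, $S=\partial W$. Each annulus other than the first and the last
contributes one to the genus.
\end{proof}

The surface has now been determined. The last two claims put this description
into the terms of Section 2.

\begin{claim}\label{level}
After an isotopy, $W=N(\Gamma)$ for a graph
$\Gamma=\bigcup\gamma_i\cup\bigcup\alpha_i$ as in Section 2, and $k$ is level
with respect to $\Gamma$.
\end{claim}

\begin{proof}
Choose arcs $\delta_i\subset\Int E_i$ from $p$ to $q$, and levels
$e_i\in\Int J_i$ for $1\leq i\leq n$. The ball $Z_0\cup(A_0\times J_0)$ meets $k$
in a diameter of a meridian disk, extended vertically. This arc is unknotted, so
it is parallel to the copy of $\delta_0$ in the boundary of the ball. Move it
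there, and then lower it inside $W$ to level $e_1$. Now
$Z_0\cup(A_0\times J_0)\cup(E_0\times K_0)$ is a ball which misses $k$ and meets
the rest of $W$ in a disk. Remove it by an isotopy of $S$. Do the same at the
bottom, raising $\delta_n$ to level $e_n$, or to just below $e_1$ if $n=1$. Put
$N(\gamma_i)=A_i\times J_i$ and $\eta(\gamma_i)=A_i\times\{e_i\}$. If $n=1$, any
core $\gamma_1$ of $\eta(\gamma_1)$ will do.

If $n\geq2$, the rest of $k$ consists of the vertical sides of the bands
$b_i=\delta_i\times[e_i,e_{i+1}]$, $1\leq i<n$. We make these bands disjoint. For
$1<i<n$, shift the top of $b_i$ slightly within its level so that its top edge
misses $p$ and $q$. This gives $k$ two short arcs in $\eta(\gamma_i)$. Then push
the bottom edge of $b_{i-1}$ off the top edge of $b_i$, by sliding their
intersections along the latter and over one of its ends. This second isotopy
takes place in $\Int A_i$ and fixes $p$ and $q$. Spread over the levels just
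above $e_i$, it moves the band $b_{i-1}$ without moving its sides, so we can
leave $k$ where it is.

Let $\alpha_i$ be the straight midline of $b_i$, and $N(\alpha_i)$ a thin tube
around $b_i$. Let $\gamma_i$ be a core of $\eta(\gamma_i)$ which meets the
adjacent bands exactly in the endpoints of their midlines. Since $E_i$ is a
regular neighborhood of $\delta_i$, an isotopy of $S$ in $M-k$ shrinks each
$E_i\times K_i$ onto the corresponding tube. Then $W=N(\Gamma)$ and $k$ is level.

Finally, absorb $T\times[0,e_1]$ into $R_0$ and, if $n\geq2$, absorb
$T\times[e_n,1]$ into $R_1$. Rescaling $I$ gives the normalization of Section 2.
\end{proof}

\begin{claim}
$\Gamma$ satisfies \eqref{slopes}.
\end{claim}

\begin{proof}
Since $k\subset W$, the surface $S$ is incompressible in $M-\Int W$, and we may
forget $k$. In particular no disk in $M-\Int W$ has its boundary on $S$ and
nontrivial in $\pi_1W$, the free group on $\gamma_1,\dots,\gamma_n$. Given $i<n$,
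choose coordinates on $T\times[e_i,e_{i+1}]$ in which $\alpha_i$ is vertical and
$\gamma_i,\gamma_{i+1}$ project to geodesics of a flat torus.

If $\Delta(\gamma_i,\gamma_{i+1})=0$, the vertical annulus between the two
curves, cut along $\alpha_i$, gives a disk with boundary
$\gamma_i\gamma_{i+1}^{\pm1}$. If $\Delta(\gamma_i,\gamma_{i+1})=1$, contract
$\alpha_i$ by bringing the two curves to one level. This does not change the
isotopy class of $W$, and the rest of that level is a disk whose boundary is the
commutator of $\gamma_i$ and $\gamma_{i+1}$. Both are impossible.

If $\Delta(\lambda,\gamma_1)=0$, a meridian disk of $R_0$ gives a disk with
boundary $\gamma_1$. If $\Delta(\lambda,\gamma_1)=1$, then $R_0$ collapses to
$\gamma_1$, so $W$ is isotopic to $N(R_0\cup\Gamma)$. For $n=1$ its complement is
a solid torus. For $n\geq2$ the annulus $\gamma_2\times[e_1,e_2]$, cut along
$\alpha_1$, gives a disk with boundary $\gamma_2\gamma_1^{r}$ for some $r$. These
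too are impossible, and the same argument applies to $\Delta(\gamma_n,\mu)$.
\end{proof}

So $\Gamma$ is a toroidal graph, and Theorem~\ref{main} follows.

\end{document}
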